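# LIOUVILLE OPEN BOOKS

Claude

*Autonomous unpublished manuscript*

**Two formulas**

This note simplifies the proof of the result which concludes Giroux's paper on ideal Liouville domains [Gi2, Proposition 21]: the contact structures supported by a Liouville open book form a non-empty and weakly contractible space. We show that this space is contractible. The same computation gives the companion result that supporting open books are Liouville [Gi2, Proposition 18].

Throughout, $V$ is a closed manifold of dimension $2n+1\ge3$, contact structures are cooriented, and spaces of forms and hyperplane fields have the $C^\infty$ topology.

**Definition 1** (Liouville Open Books, after [Gi2]). Let $h=x+iy=re^{i\theta}\colon V\to\mathbb C$ vanish transversely along $K$, and assume that $\theta$ has no critical point in $V-K$. Then $(K,\theta)$ is an *open book*, with *pages* $F_t:=K\cup\{\theta=2\pi t\}$.

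- An *ideal Liouville structure* on $F_t$ is a symplectic form $\omega_t$ on $F_t-K$ with a primitive $\lambda$ such that $r\lambda$ extends smoothly to $F_t$ and induces a contact form on $K$.
- A family of such structures is a *Liouville open book* if it has a *binding form*, namely a $1$-form $\beta$ on $V$ such that $d(\beta/r)$ induces $\omega_t$ on every $F_t-K$.
- A contact structure is *supported* by this Liouville open book if it is positive for the orientation $d\theta\wedge\omega_t^n$ and one of its equations is a binding form.

Contact forms on open books have been produced by adding a large multiple of $d\theta$ since Thurston and Winkelnkemper [TW]; see [Gi1] for higher dimensions. The proof in [Gi2] damps this term with a cut-off function in a thin tube around $K$, chosen uniformly over a disk of binding forms. It establishes the uniqueness of the binding equation by two separate arguments, one of which needs the completeness of Liouville flows. The companion result is deduced from the theory of ideal completions. A similar scheme, with a convex space of fiberwise forms, serves for spinal open books in [LVW].

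Here we keep the idea of [TW] and the affine space of binding forms of [Gi2], and we replace the rest with the function
$$q:=\sqrt{1+cr^2},\qquad c\gg0 .$$
If $\alpha$ is adapted to an open book, then $q\alpha$ is a binding form for a Liouville structure on it. If $\beta$ is a binding form, then $\beta+(q-1)\,d\theta$ is a contact form. Each formula is checked on one form at a time, and a convexity property takes care of families. The binding equation is unique because a function on $V$ has a maximum and a minimum. The volume form $P$ below and the convexity property both appear in the work of Lisi, Marinković and Niederkrüger on Bourgeois structures [LMN, Sections 2 and 3].

Sections A and B replace everything that is argued in [Gi2] for these two results. One further step is asserted there without proof: the binding equation depends continuously on the contact structure. We prove it in the Appendix so as to assume nothing. In dimension $3$ this is longer than the rest of the note, and our claim of simplicity does not extend to it. Both proofs need this step, and only to compare two topologies. It plays no role in existence, in uniqueness up to isotopy, or in contractibility when supported structures are viewed as a subspace of the binding forms.

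## A. Binding forms by themselves

Let $\tau:=r^2d\theta=x\,dy-y\,dx$, a smooth form on $V$. For any $1$-form $\beta$ on $V$, set
$$A(\beta):=\tau\wedge(d\beta)^n,\qquad B(\beta):=n\,dx\wedge dy\wedge\beta\wedge(d\beta)^{n-1},\qquad P(\beta):=A(\beta)+B(\beta).$$
Expanding $d(\beta/r)=(d\beta+\beta\wedge dr/r)/r$ gives
$$P(\beta)=r^{n+2}\,d\theta\wedge\bigl(d(\beta/r)\bigr)^n\quad\text{in }V-K.\tag{1}$$
Consequently, for any function $f$ on $V$,
$$P(f\beta)=f^nP(\beta)+nf^{n-1}\,\tau\wedge df\wedge\beta\wedge(d\beta)^{n-1}.\tag{2}$$

**Lemma 2** (The Volume Form). *The binding forms of a Liouville open book constitute an affine space $\mathcal B$. They all have the same $P(\beta)=:P$, which is a positive volume form on $V$ and equals $B(\beta)$ along $K$.*

*Proof.* The condition defining $\mathcal B$ is affine. By (1), $P(\beta)$ is positive in $V-K$ and independent of $\beta$. On a page, $r^2\omega_t=r\,d\beta+\beta\wedge dr$, so $\omega_t$ determines the form induced by $\beta$ on $K$. This form is therefore the contact form of Definition 1. Hence $P(\beta)=B(\beta)\ne0$ along $K$. ∎

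**Lemma 3** (Rigidity of Binding Forms). *If $\beta$ and $f\beta$ are binding forms, with $f>0$, then $f=1$.*

*Proof.* At a critical point of $f$, formula (2) reads $P=f^nP$. So $\max f=\min f=1$. ∎

## B. Binding forms in contact geometry

Recall from [Gi1] that a contact form $\alpha$ is *adapted* to $(K,\theta)$ if it induces a positive contact form on $K$ and $d\alpha$ induces a positive symplectic form on each fiber of $\theta$. In our notation, $B(\alpha)>0$ along $K$ and $A(\alpha)>0$ in $V-K$. An open book *supports* a contact structure if the latter has an adapted equation.

We will use twice that, as $c\to\infty$, the function $q\ge1$ tends to infinity uniformly on compact subsets of $V-K$.

**Proposition 4** (From Supporting to Liouville Open Books). *If $(K,\theta)$ supports $\xi$, then the equations $\alpha'$ of $\xi$ for which $d(\alpha'/r)$ induces an ideal Liouville structure on every page form a non-empty convex cone.*

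*Proof.* Let $\alpha$ be an adapted equation and $f>0$. Then $P(f\alpha)>0$ along $K$, and every component of $V$ meets $K$ by Stokes' theorem. So, by (1), $f\alpha$ has the required property if and only if $P(f\alpha)>0$ everywhere. By (2), this is a linear inequality in $f$ after division by $f^{n-1}$, and its solutions form a convex cone.

Since $\tau\wedge dq=-(q-1/q)\,dx\wedge dy$, formula (2) gives
$$P(q\alpha)=q^n\bigl(A(\alpha)+B(\alpha)/q^2\bigr).$$
This is positive wherever $B(\alpha)>0$. The remaining points form a compact subset of $V-K$, on which it is positive for large $c$. ∎

Now fix a Liouville open book, and let $\mathcal C\subset\mathcal B$ be the open set of positive contact binding forms. Call a $1$-form *angular* if it equals $g\tau$ for some function $g$ on $V$. Adding an angular form preserves $\mathcal B$.

**Lemma 5** (Angular Corrections). *Let $\beta\in\mathcal B$. The angular forms $\sigma$ such that $\beta+\sigma\in\mathcal C$ form a convex set. For all large $c$, this set contains*
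$$\sigma_c:=(q-1)\,d\theta=\frac{c}{q+1}\,\tau .$$

*Proof.* In $V-K$, both $\sigma$ and $d\sigma$ are divisible by $d\theta$. Hence
$$(\beta+\sigma)\wedge(d\beta+d\sigma)^n=\beta\wedge(d\beta)^n+\sigma\wedge(d\beta)^n+n\,d\sigma\wedge\beta\wedge(d\beta)^{n-1}.$$
This is affine in $\sigma$, which proves convexity. As $d\sigma_c=(c/q)\,dx\wedge dy$, its value for $\sigma=\sigma_c$ is
$$\beta\wedge(d\beta)^n+\frac{c}{q+1}\bigl(P+B(\beta)/q\bigr).$$
By Lemma 2, $\{B(\beta)\le0\}$ is a compact subset of $V-K$, so $P+B(\beta)/q\ge P/2$ on $V$ for large $c$. Finally, $c/(q+1)$ tends to infinity uniformly on $V$. ∎

We come to the main result.

**Proposition 6** (Contractibility of the Space of Supported Contact Structures). *The contact structures supported by a Liouville open book on a closed manifold form a non-empty contractible subspace of the space of contact structures. They are all isotopic.*

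*Proof.* By Lemma 5, the open sets $U_c:=\{\beta\in\mathcal B:\beta+\sigma_c\in\mathcal C\}$, $c\in\mathbb N$, cover the metrizable space $\mathcal B$. Take a subordinate partition of unity $(\chi_c)$ and set
$$\rho(\beta):=\beta+\sum_c\chi_c(\beta)\,\sigma_c .$$
The convexity in Lemma 5 shows that the continuous map $\rho$ takes $\mathcal B$ into $\mathcal C$. It also shows that the segment from $\alpha$ to $\rho(\alpha)$ lies in $\mathcal C$ whenever $\alpha\in\mathcal C$. Thus $\mathcal C$ is non-empty, and its identity map is homotopic to a map which factors through the affine space $\mathcal B$. So $\mathcal C$ is contractible.

Being open in $\mathcal B$, it is connected by polygonal paths. Gray's theorem [Gr], by which a smooth path of contact structures on a closed manifold comes from an isotopy, gives the last assertion. By Lemma 3, $\alpha\mapsto\operatorname{Ker}\alpha$ identifies $\mathcal C$ with the set of supported contact structures, and the two topologies agree by Proposition 7. ∎

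## Appendix. Binding forms in families

**Proposition 7** (Continuity of the Binding Equation). *If $\alpha_j,\alpha\in\mathcal C$ and $\operatorname{Ker}\alpha_j\to\operatorname{Ker}\alpha$, then $\alpha_j\to\alpha$.*

We call a sequence of smooth functions *bounded* if it is bounded in every $C^m$ norm. By Taylor's formula with integral remainder, if $u$ is a coordinate and $ug_j$ is bounded, then $g_j$ is locally bounded. The next two lemmas are needed only for $n=1$. In their proofs we often omit the index $j$, and constants do not depend on it.

**Lemma 8** (Sinks on an Interval). *On $[-\delta,\delta]$, let $a_j$ and $b_j$ be bounded, with $b_j(0)=0$ and $b_j'\le-\eta<0$. Let $w_j$ be smooth functions, bounded in $C^0$, such that $b_jw_j'+a_jw_j$ is bounded. Then $w_j$ is bounded.*

*Proof.* Take any $m$ so large that $a+mb'\le-1$. Differentiating $m$ times,
$$b\,w^{(m+1)}+(a+mb')\,w^{(m)}=O(1+\|w\|_{C^{m-1}}).$$
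At a maximum of $|w^{(m)}|$, endpoints included, $b\,w^{(m+1)}w^{(m)}\le0$. Hence $\|w^{(m)}\|_{C^0}\le C(1+\|w\|_{C^{m-1}})$. Conclude with the interpolation inequality $\|w\|_{C^{m-1}}\le\varepsilon\|w^{(m)}\|_{C^0}+C_\varepsilon\|w\|_{C^0}$. ∎

We also use the stable manifold theorem in the following form [PM, Chapter 2, §6]. If $o$ is a hyperbolic zero of $Z$ and $Y_j\to Z$ in $C^\infty$, then $Y_j$ has a zero $o_j\to o$ whose local stable and unstable manifolds are smooth and converge to those of $o$ in every $C^m$. The subtraction of jets along the stable manifold below is a device familiar from proofs of Sternberg's linearization theorem [St].

**Lemma 9** (Liouville Fields on Surfaces). *Let $(\Sigma,\omega)$ be a compact symplectic surface, and $Z$ a vector field pointing transversely outwards along $\partial\Sigma$ with $L_Z\omega=\omega$. Let $Y_j\to Z$ in $C^\infty$. If $f_j$ are smooth functions and $Y_jf_j+f_j$ is bounded, then $f_j$ is bounded.*

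*Proof.* Evaluating at the extrema of $f_j$ gives a $C^0$ bound. Fix a metric. Suppose that $f_j$ is bounded in $C^{m-1}$ but that, along a subsequence, $M_j:=\max|\nabla^mf_j|\to\infty$.

1\) *The blow-up is visible on the unstable manifold of a saddle.* Set $T_j:=\nabla^mf_j/M_j$. Choose $p_j$ with $|T_j(p_j)|=1$ and, passing to a subsequence, assume $p_j\to p$ and $T_j(p_j)\to S_0$.

Differentiating $Y_jf_j+f_j$ respectively $m-1$ and $m$ times shows that $Y_j\lrcorner\,T_j$ and $L_{Y_j}T_j+T_j$ tend to $0$ uniformly. So $S_0$ is a symmetric tensor of norm $1$ with $Z\lrcorner\,S_0=0$. Moreover, let $\phi^j_t$ and $\phi_t$ $(t\le0)$ be the flows of $Y_j$ and $Z$. For each $t$, the tensors $T_j(\phi^j_tp_j)$ converge to a tensor $S_t$ at $\phi_tp$, with
$$S_0=e^t\phi_t^*S_t,\qquad 0<|S_t|\le1 .$$

If $Z(p)=0$, this forces $\|e^{t\,DZ(p)}\|\ge C^{-1}e^{-t/m}$ for $t\le0$. So $DZ(p)$ has an eigenvalue with negative real part, and we set $o:=p$.

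If $Z(p)\ne0$, then $S_0=s\lambda^{\otimes m}$, where $\lambda:=Z\lrcorner\,\omega$ and $s\ne0$. Since $\phi_t^*\lambda=e^t\lambda$, we get $S_t=se^{-(m+1)t}\lambda^{\otimes m}$, and hence
$$|Z(\phi_tp)|\le Ce^{(1+1/m)t}.$$
Thus $\phi_tp$ converges to a zero $o$ of $Z$ as $t\to-\infty$. The vector $Z(\phi_tp)$ solves the linearized equation, so by Gronwall's inequality this decay requires $DZ(o)$ to have an eigenvalue with real part greater than $1$.

In both cases, since $DZ(o)$ has trace $1$, its eigenvalues are $1+\mu$ and $-\mu$ with $\mu>0$. Replace $p_j$ by $\phi^j_tp_j$ for a fixed, very negative $t$. Then $|\nabla^mf_j(p_j)|\ge\varepsilon M_j$ for some $\varepsilon>0$, and $p_j$ tends to a point of the local unstable manifold of $o$, as close to $o$ as we wish.

2\) *This is impossible.* Take a convergent sequence of charts $(u,v)$ in which the stable and unstable manifolds of $o_j$ are $\{u=0\}$ and $\{v=0\}$. Divide the equation by the positive function $(Y_ju)/u$. On a small square $R=[-\delta,\delta]^2$, we find that $(X+a)f$ is bounded, where $a$ and $b$ are bounded and, for some $\eta>0$,
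$$X=u\,\partial_u+b\,\partial_v,\qquad a>0,\qquad b(u,0)=0,\qquad \eta-1\le\partial_vb\le-\eta .$$

Let $w_i(v):=\partial_u^if(0,v)$ for $i<m$. These functions are bounded in $C^0$. Applying $\partial_u^i$ to the equation at $u=0$ shows that $bw_i'+(a+i)w_i$ is bounded as soon as $w_0,\dots,w_{i-1}$ are. By Lemma 8 and induction, all the $w_i$ are bounded. Write
$$f=\sum_{i<m}\frac{u^i}{i!}\,w_i+u^mg .$$
Then $\|u^mg\|_{C^m}=O(M)$. Also $(X+a)(u^mg)=u^m(X+a+m)g$ is bounded, and hence so is $(X+a+m)g$.

Put $D:=u\,\partial_u$ and $g_{il}:=D^i\partial_v^lg$, for $i+l\le m$. We have
$$\partial_u^i\partial_v^l(u^mg)=u^{m-i}(D+m)\cdots(D+m-i+1)\,\partial_v^lg.\tag{3}$$
For $l=0$, the left side is $O(M|u|^{m-i})$ by Taylor's formula, so $g_{i0}=O(M)$. Near the sides $v=\pm\delta$, where $b$ stays away from $0$, the equation for $g$ expresses $\partial_v$ in terms of $D$. Hence all $g_{il}$ are $O(M)$ on these sides.

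We claim that $g_{il}=O(\psi)$ on $R$, where $\psi:=1+M|v|^{\eta/2}$. Apply $D^i\partial_v^l$ to the equation for $g$. This shows that
$$(X+a+m+l\,\partial_vb)\,g_{il}$$
is a bounded function plus a combination, with bounded coefficients, of those $g_{i'l'}$ with $i'+l'\le m$ which precede $g_{il}$ lexicographically. By induction it is $O(\psi)$. On the other hand, $a+m+l\,\partial_vb\ge\eta$ and $|b|\le|v|$, so
$$(X+a+m+l\,\partial_vb)\,\psi\ge\tfrac\eta2\,\psi\qquad\text{for }v\ne0 .$$
Every orbit of $X$ in $R-\{v=0\}$ enters through a side $v=\pm\delta$. Comparison along orbits proves the claim for $v\ne0$, and continuity does the rest.

By (3), $|\nabla^mf|=O(\psi)$ on $R$. Since $v(p_j)\to0$, we get $|\nabla^mf_j(p_j)|=o(M_j)$, a contradiction. ∎

*Proof of Proposition 7.* Write $\alpha_j=f_j\alpha_j'$, where $\alpha_j'\to\alpha$ and $f_j>0$. By (2), $f_j^n=P/P(\alpha_j')$ at the extrema of $f_j$, so $f_j\to1$ uniformly. By the Arzelà–Ascoli theorem, it suffices to show that $f_j$ is bounded.

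For any $1$-form $\beta$, set $\Theta(\beta):=\tau\wedge d\beta+dx\wedge dy\wedge\beta$. In $V-K$ this equals $r\tau\wedge d(\beta/r)$, so all binding forms give the same $3$-form $\Theta$. Therefore
$$\Theta=f_j\,\Theta(\alpha_j')+\tau\wedge df_j\wedge\alpha_j'.\tag{4}$$

*Case $n\ge2$.* Wedging (4) with $\alpha_j'$ shows that $f_j\gamma_j$ is bounded, where $\gamma_j:=\tau\wedge\alpha_j'\wedge d\alpha_j'$ converges to $\gamma:=\tau\wedge\alpha\wedge d\alpha$. The $1$-jet of $\gamma$ vanishes nowhere. Indeed, $d\gamma=2\,dx\wedge dy\wedge\alpha\wedge d\alpha\ne0$ along $K$, and $d(\gamma/r^4)=-d\theta\wedge(d(\alpha/r))^2\ne0$ in $V-K$. So, near any point, some coefficient of $\gamma_j$ either stays away from $0$ or is a coordinate in a convergent sequence of charts. Dividing by it shows that $f_j$ is bounded.

*Case $n=1$.* Now $\Theta=P$ is a volume form. For large $j$, define a vector field $Y_j$ by
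$$(Y_jg)\,\Theta(\alpha_j')=\tau\wedge dg\wedge\alpha_j'\quad\text{for all functions }g.$$
By (4), $Y_jf_j+f_j$ is bounded. The fields $Y_j$ are tangent to the pages. Their limit $Z$ satisfies $Z\lrcorner\,\omega_t=\alpha/r$ on each page. Since $(Zr)\,P=-r\,B(\alpha)$, the field $Z$ points transversely out of $V_\delta:=\{r\ge\delta\}$ for all small $\delta$.

Apply Lemma 9 to arbitrary convergent sequences of pages in $V_\delta$, identified with their limit by a local trivialization of $\theta$. We obtain the following: if all derivatives of $Y_jg_j+g_j$ along the pages are uniformly bounded on $V_\delta$, then so are those of $g_j$. Choose a vector field $N$ on $V_\delta$ with $N\theta=1$. The iterated brackets $[N,\dots,[N,Y_j]]$ are tangent to the pages, so this statement applies successively to $g_j=f_j,\ Nf_j,\ N^2f_j,\dots$ Hence $f_j$ is bounded on $V_\delta$.

It remains to treat a tube $\{r\le2\delta\}$. There $\operatorname{Ker}\alpha_j$ is a connection for the circle bundle $h$. Parallel transport of $K$ along the rays of $\mathbb C$ gives a convergent sequence of coordinate systems $(x,y,z)$ in which $\alpha_j(E)=0$, where $E:=x\partial_x+y\partial_y$. Setting $a_j:=\alpha_j(\partial_z)$, one computes
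$$\Theta=k_j\,dx\wedge dy\wedge dz,\qquad k_j:=a_j-Ea_j ,$$
so $k_j$ is bounded. If $\partial$ is any second-order derivative in $x,y$, then $\partial k_j=-(1+E)\,\partial a_j$, and so
$$\partial a_j(x,y,z)=-\int_0^1(\partial k_j)(sx,sy,z)\,ds$$
is bounded. Since $a_j$ is already bounded on $\{\delta\le r\le2\delta\}$, Taylor's formula bounds it on the whole tube. Thus $f_j=a_j/\alpha_j'(\partial_z)$ is bounded. ∎

## References

[Gi1] E. Giroux — Géométrie de contact : de la dimension trois vers les dimensions supérieures. *Proceedings of the International Congress of Mathematicians*, vol. 2, 405–414, Higher Ed. Press 2002.

[Gi2] E. Giroux — Ideal Liouville domains, a cool gadget. arXiv:1708.08855.

[Gr] J. Gray — Some global properties of contact structures. *Ann. of Math.* **69** (1959), 421–450.

[LMN] S. Lisi, A. Marinković and K. Niederkrüger — On properties of Bourgeois contact structures. arXiv:1801.00869.

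[LVW] S. Lisi, J. Van Horn-Morris and C. Wendl — On symplectic fillings of spinal open book decompositions I: Geometric constructions. arXiv:1810.12017.

[PM] J. Palis and W. de Melo — *Geometric Theory of Dynamical Systems*. Springer 1982.

[St] S. Sternberg — On the structure of local homeomorphisms of Euclidean $n$-space, II. *Amer. J. Math.* **80** (1958), 623–631.

[TW] W. Thurston and H. Winkelnkemper — On the existence of contact forms. *Proc. Amer. Math. Soc.* **52** (1975), 345–347.
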